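\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{res}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}


\begin{document}
\title{An Explicit Additive Basis with $\exp\big((\log n)^{1/3+o(1)}\big)$ Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s asked for an explicit set of natural numbers such that every $n$ is a sum of two of its elements, but only in few ways. Here ``explicit'' means that membership can be tested in polynomial time. The best known construction, by Jain, Pham, Sawhney and Zakharov, has $n^{O(1/\log\log n)}$ representations. If large primes can be found deterministically in polynomial time, their bound improves to $\exp(O(\sqrt{\log n}))$. We improve on both bounds unconditionally: our basis has at most $\exp\big(O((\log n)^{1/3}(\log\log n)^{2/3})\big)$ representations. Its main component is a thin basis for a finite interval, built from irreducible polynomials, whose elements have very short certificates of membership.
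\end{abstract}

\section{Introduction}

A set $A\subseteq\N=\{0,1,2,\dots\}$ is an additive basis if every natural number is a sum of two elements of $A$. The economy of a basis is measured by the number $r_A(n)$ of ways to write $n$ as such a sum. In 1932 Sidon asked whether some basis has $r_A(n)=n^{o(1)}$. Erd\H{o}s \cite{Erd54} showed that a suitable random set achieves $r_A(n)=O(\log n)$, in one of the early applications of the probabilistic method. His proof does not exhibit a basis. He asked repeatedly for an explicit one, and offered a prize for it (see \cite{JPSZ}).

The first explicit answer to Sidon's question was given in 2024 by Jain, Pham, Sawhney and Zakharov \cite{JPSZ}. They call a set explicit if one can decide whether $a$ belongs to it in time polynomial in the number of digits of $a$, and we use the same convention. Their basis has $r_A(n)\le n^{O(1/\log\log n)}$. Under the unproved assumption that large primes can be found deterministically in polynomial time, they obtain $r_A(n)\le\exp(O(\sqrt{\log n}))$. They pose the problem of reaching $\exp((\log n)^{\eps})$. No unconditional bound of this form was known for any $\eps<1$. In this paper we obtain one for every $\eps>1/3$. We do not obtain it for every $\eps>0$.

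\subsection{Finite Bases and Certificates}

An infinite basis can be assembled from finite ones. Write integers in a mixed radix system, and require each digit to lie in a thin basis for the range of that digit. The multiplicities of the digits multiply, so we would like few digits, each with a very large range. The leading digit of a number may be much smaller than its range. Hence each finite basis has to cover the small numbers too, while staying thin at all scales. A thin basis for a cyclic group does not provide this.

Large finite bases also raise a computational difficulty. Algebraic constructions depend on objects which we cannot find in polynomial time, such as large primes or generators of large finite fields. We use generators. A particular generator can be computed once the order of the multiplicative group has been factored, and a factorization is both unique and easy to check. We store it, together with some other data, in the low digits of the elements of the basis. The price is exponential in the number of bits stored, so we need certificates much shorter than the numbers they certify.

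\subsection{Previous Results}

Erd\H{o}s and Tur\'an \cite{ET41} conjectured that $r_A$ is unbounded for every basis. The random construction was extended to bases of higher order by Erd\H{o}s and Tetali \cite{ET90}. Kolountzakis \cite{Kol95} derandomized it, listing the elements up to $x$ in time $x^{O(1)}$. As a membership test this takes exponential time. Ruzsa \cite{Ruz90} used parabolas to construct bases of $\Z/p^2\Z$ with bounded multiplicity. The basis of \cite{JPSZ} uses Ruzsa's sets as digits and leaves the leading digit unrestricted. Balancing the number of digits against the length of the leading one gives the exponent $1/2$ in their conditional bound.

We rely on several earlier ideas. Ruzsa \cite{Ruz98} built infinite Sidon sets from logarithms of primes, using unique factorization to control sums. Cilleruelo \cite{Cil14} did the same with discrete logarithms of primes and of irreducible polynomials. Pilatte \cite{Pil23} combined this with the distribution of polynomials in arithmetic progressions to obtain a Sidon basis of order three. Our Lemma~\ref{lem:cubic} is an effective special case of the factorization statistics studied by Bank, Bary-Soroker and Rosenzweig \cite{BBR}, and is proved by the same monodromy method. Our derandomization is a variant of the generator of Impagliazzo, Nisan and Wigderson \cite{INW}. The recurrence in Subsection~\ref{sec:int} is of a kind familiar from the Jacobi--Perron algorithm \cite{Ber71}; we prove the properties of it that we need.

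\subsection{Our Results}

Our main result is unconditional.

\begin{res}\label{res:main}
There is an explicit set $A\subseteq\N$ with $A+A=\N$, and an absolute constant $C$, such that for all $n\ge3$
$$r_A(n)\le\exp\left(C(\log n)^{1/3}(\log\log n)^{2/3}\right).$$
\end{res}

It follows from a construction of finite bases. Both their logarithmic multiplicity and their certificate length are roughly the cube root of the length of the numbers covered.

\begin{res}\label{res:finite}
Let $d$ be sufficiently large, with $d+3$ prime. There are an integer $M$, computable in time $\poly(d)$ and satisfying $\log M=\Theta(d^3\log d)$, and a set $B\subseteq[0,M)$, with the following properties. Every integer in $[0,M)$ lies in $B+B$. No integer has more than $d^{O(d)}$ representations. Membership in $B$ has certificates of $O(d\log d)$ bits, which can be checked in time $\poly(d)$.
\end{res}

\subsection{The Paper Outline}

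Section~\ref{sec:def} contains the definitions. Section~\ref{sec:back} turns finite bases with short certificates into an explicit infinite basis. Section~\ref{sec:main} deduces Theorem~\ref{res:main} from Theorem~\ref{res:finite}, which is then proved in Section~\ref{sec:finite}.

\section{Problem Definitions}\label{sec:def}

All implied constants are absolute, and all algorithms are deterministic. Intervals such as $[0,M)$ denote sets of integers.

\begin{defn}
For $A\subseteq\N$, let $r_A(n)$ be the number of ordered pairs $(a,b)\in A^2$ with $a+b=n$. The set $A$ is \emph{explicit} if some algorithm decides whether $a\in A$ in time $(\log(a+2))^{O(1)}$.
\end{defn}

\begin{defn}
A set $B\subseteq[0,M)$ is an \emph{$(M,\rho)$-basis} if $r_B(n)\ge1$ for all $n\in[0,M)$ and $r_B(n)\le\rho$ for all $n\in\N$.
\end{defn}

Note that an $(M,\rho)$-basis always contains $0$.

\begin{defn}
A family of sets $B$, indexed by $d$, has \emph{$\ell$-bit certificates} if $\ell=\ell(d)$ is computable in time $\poly(d)$ and there is a $\poly(d)$-time algorithm $V$ such that $b\in B$ if and only if $V(d,b,w)$ accepts for some $w\in[0,2^\ell)$. We then say that $w$ \emph{certifies} $b$.
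\end{defn}

\section{Background}\label{sec:back}

To decide membership with the help of certificates, we write each certificate into the element itself. The digits which hold the certificate of one summand must be free in the other, or else some integers would have no representation. We therefore reserve two slots, and let an element use either one. The resulting sets are then combined digit by digit, as in \cite{JPSZ}.

\subsection{Reducing Infinite Bases to Finite Bases}

\begin{lem}\label{lem:cert}
Let $B$ be an $(M,\rho)$-basis with $\ell$-bit certificates, and put $W=2^\ell$. Then there is a $(W^2M,4W^4\rho)$-basis $B^*$ whose membership can be decided by a constant number of calls to $V$ and arithmetic operations.
\end{lem}

\begin{proof}
Let $B^*$ consist of those $m\in[0,W^2M)$ for which either $m<W^2$, or $m=W^2b+y$ with $b\in B$ and $0\le y<2W^2$, where one of $y\bmod W$ and $\lfloor y/W\rfloor$ certifies $b$. Given $m$, there are at most two candidates for $(b,y)$, which gives the membership test.

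Since $0\in B$, we have $B^*\subseteq W^2B+[0,2W^2)$. In a representation of $n$, the two values of $y$ determine the sum of the two values of $b$. Hence $r_{B^*}(n)\le(2W^2)^2\rho$.

If $n<W^2$, then $n=n+0$ is a representation. If $W^2\le n<W^2M$, write $n=W^2\bar b+\bar y$ with $\bar b\in[0,M)$ and $W^2\le\bar y<2W^2$. Let $\bar b=b+b'$, where $b,b'\in B$ have certificates $w,w'$. Put
$$y=Ww+\big((\bar y-w')\bmod W\big),\qquad y'=\bar y-y.$$
Then $0\le y<W^2$ and $0<y'<2W^2$. Moreover $\lfloor y/W\rfloor=w$ and $y'\bmod W=w'$. So $W^2b+y$ and $W^2b'+y'$ lie in $B^*$, and their sum is $n$.
\end{proof}

\begin{lem}\label{lem:concat}
For $j\ge1$ let $D_j$ be an $(R_j,\rho_j)$-basis, with $R_j\ge2$. Let $A$ be the set of natural numbers whose $j$-th digit in the mixed radix system $(R_1,R_2,\dots)$ lies in $D_j$ for every $j$. Then $1\le r_A(n)\le\prod_{j\le J}2\rho_j$ for all $n<R_1\cdots R_J$.
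\end{lem}

\begin{proof}
Splitting each digit of $n$ into two elements of $D_j$ gives a representation. For the upper bound, reveal the digits of both summands starting from the least significant. At position $j$ the incoming carry is known, so the sum of the two digits has at most two possible values. This leaves at most $2\rho_j$ choices. All digits beyond position $J$ are zero.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{thm}
There is an explicit $A\subseteq\N$ with $A+A=\N$ and $\log r_A(n)=O\big((\log n)^{1/3}(\log\log n)^{2/3}\big)$ for $n\ge3$.
\end{thm}

\begin{proof}
Fix a large constant $j_0$, and let $d_j+3$ be the least prime above $2^{j+j_0}$. By Bertrand's postulate, $d_j=\Theta(2^{j+j_0})$. Apply Theorem~\ref{thm:finite} with $d=d_j$, and then Lemma~\ref{lem:cert}. This gives an $(R_j,\rho_j)$-basis $D_j$ with
$$\log R_j=\Theta(d_j^3\log d_j),\qquad\log\rho_j=O(d_j\log d_j).$$
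Both $R_j$ and membership in $D_j$ can be computed in time $\poly(d_j)$. Let $A$ be the basis given by Lemma~\ref{lem:concat}.

Suppose that $n$ has $J\ge2$ digits; the remaining $n$ are bounded by a constant. Then $n\ge R_{J-1}$ and $d_J=O(d_{J-1})$, so $d_J^3\log d_J=O(\log n)$. Consequently, computing the digits of $n$ and testing them takes time $(\log n)^{O(1)}$. Also
$$\log r_A(n)=O\Big(\sum_{j\le J}d_j\log d_j\Big)=O(d_J\log d_J).$$
Finally, $d_J\log d_J=(d_J^3\log d_J)^{1/3}(\log d_J)^{2/3}$, which gives the bound.
\end{proof}

\section{Constructing Thin Finite Bases}\label{sec:finite}

We arrange $d^2$ digits, of $\Theta(d\log d)$ bits each, in a square. Carries run along the columns, and each row holds the discrete logarithms of the values of one irreducible polynomial. The number of rows, the number of columns and the length of a digit each contribute $O(d\log d)$ to the logarithm of the multiplicity. The length of the numbers covered is the product of the three. This is the source of the cube root.

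Subsection~\ref{sec:prob} shows that, after a random shift, any given array is a sum of two such arrays with positive probability. Subsection~\ref{sec:derand} replaces the random shift by a short fixed list. Subsection~\ref{sec:int} matches integers with arrays in such a way that the square fills up row by row as the integers grow. Subsection~\ref{sec:count} bounds the number of representations, and Subsection~\ref{sec:verify} describes the certificates.

Throughout, $d$ is large and $d+3$ is prime, so $d$ is even. Let $p$ be the least prime above $(10d)^2$, and put
$$q=p^{10d},\qquad Q=q-1,\qquad L=d^2,\qquad\mu=\frac1{6d^2}.$$
Then $q\ge(10d)^{20d}$ and $\log q=O(d\log d)$. We regard $0,1,\dots,d-1$ as distinct elements of $\F_p$. We fix a generator $\gamma$ of $\F_q^*$, to be specified in Subsection~\ref{sec:verify}.

\subsection{The Probabilistic Construction}\label{sec:prob}

Let $\T^d=(\R/\Z)^d$, with coordinates $v[0],\dots,v[d-1]$. We think of an index $i=td+c$, where $0\le c<d$, as the position in row $t$ and column $c$. For $v\in\R^d$, $i\ge-d$ and $N\ge0$, define
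$$\psi_i(v)=Q^{t+1}v[c],\qquad\norm{v}_N=\max_{-d\le i<N}|\psi_i(v)|.$$
Since $\psi_{i+d}=Q\psi_i$, the maximum is attained among the last $d$ indices. For $v\in\T^d$, let $\norm v_N$ be the minimum over all lifts to $\R^d$. For $i\ge0$, the value $\psi_i(v)$ is well defined modulo $Q$ on $\T^d$.

Let $\Gamma_N$ be the subgroup of those $z\in\T^d$ with $\psi_i(z)\in\Z$ for $N-d\le i<N$. Each $z\in\Gamma_N$ has unique \emph{digits} $z_0,\dots,z_{N-1}\in[0,Q)$ such that
$$z[c]=\sum_{t\ge0:\ td+c<N}z_{td+c}\,Q^{-t-1}.$$
Addition in $\Gamma_N$ is base $Q$ addition in each column. Carries pass from position $i$ to position $i-d$, and those leaving row $0$ are discarded. The following facts are immediate, for $v\in\T^d$ and $z\in\Gamma_N$.
\begin{itemize}
\item[(F1)] Some point of $\Gamma_N$ is within $1/2$ of $v$ in $\norm\cdot_N$. At most $(2\lambda+1)^d$ points are within $\lambda$.
\item[(F2)] If $\norm{v-z}_N\le2$ and $0\le i<N$, then $\psi_i(v)$ is within $3$ of $z_i$ modulo $Q$.
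\item[(F3)] If $\norm{v-z}_N\le2$, $N_0\le N$, and $\bar z\in\Gamma_{N_0}$ consists of the first $N_0$ digits of $z$, then $\norm{v-\bar z}_{N_0}\le3$.
\end{itemize}

\begin{defn}
Let $N=td+j\le L$ be even, with $0\le j<d$. The \emph{cells} of $N$ are the $t$ full rows $[sd,sd+d)$ for $0\le s<t$, and the $j/2$ pairs $\{td+2u,td+2u+1\}$ for $0\le u<j/2$. We list them as $K_1,K_2,\dots$ from the last to the first.
\end{defn}

For example, with $d=4$ and $N=10$ the cells would be $\{8,9\}$, $\{4,5,6,7\}$ and $\{0,1,2,3\}$. There are always at most $2d$ cells. Let $R$ be the power of two in $[2d,4d)$.

\begin{defn}
A \emph{shift} is a sequence $\bh=(h_1,\dots,h_R)$ of polynomials over $\F_q$. Let $Z_N(\bh)$ be the set of $z\in\Gamma_N$ such that for each cell $K_k$ there is a monic irreducible $f\in\F_q[x]$ of degree $|K_k|/2$ with
$$\gamma^{z_i}=h_k(i\bmod d)\,f(i\bmod d)\qquad\text{for all }i\in K_k.$$
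We write $\one$ for the shift $(1,\dots,1)$.
\end{defn}

We first treat a single cell, using an effective Chebotarev theorem. The statement below follows from \cite[Corollary 1.3]{Kos} by summing over $\C$ and discarding the ramified places.

\begin{thm}[Chebotarev density theorem]\label{thm:cheb}
Consider a finite Galois extension of $\F_q(T)$ of genus $g$, with Galois group $\G$, geometric Galois group $\G_0$, and at most $b$ ramified places. Let $\C$ be a union of conjugacy classes of $\G$, contained in the coset of $\G_0$ which acts on the constants as Frobenius. Then at least
$$\frac{|\C|}{|\G_0|}\left(q+1-2g\sqrt q\right)-b$$
unramified places of degree one have their Frobenius class in $\C$.
\end{thm}

\begin{lem}\label{lem:cubic}
Let $X\subseteq\F_q$ have size $2e\in\{2,d\}$, and let $y_\xi\in\F_q^*$ for $\xi\in X$. For at least $\mu q^3$ monic cubics $h$, there are monic irreducible polynomials $f,f'$ of degree $e$ with $f(\xi)f'(\xi)h(\xi)=y_\xi$ for all $\xi\in X$.
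\end{lem}

\begin{proof}
The number $m=2e+3$ is prime and smaller than $p$. Let $\Pi=\prod_{\xi\in X}(x-\xi)$, and let $F_0$ be the polynomial of degree less than $2e$ with values $y_\xi$. Fix $u_1,u_2\in\F_q$ and put
$$F_1=F_0+(x^3+u_2x^2+u_1x)\Pi.$$
Since the $y_\xi$ are nonzero, $F_1$ and $\Pi$ are coprime. So $\varphi=-F_1/\Pi$ is a rational function of degree $m$. Consider the splitting field of $F_1+T\Pi$ over $\F_q(T)$, that is, the Galois closure of the cover $T=\varphi(x)$. It is separable and tamely ramified because $p>m$.

The geometric group $\G_0\le S_m$ is transitive, and therefore primitive, as $m$ is prime. The function $\varphi$ has $2e$ simple poles and a triple pole at infinity. So the inertia group over $T=\infty$ is generated by a $3$-cycle. By Jordan's theorem, a primitive group containing a $3$-cycle contains $A_m$. Hence the Frobenius coset contains all even permutations or all odd permutations. Let $\C$ be the set of permutations of cycle type $(e,e,3)$ in the first case, and of type $(e,e,2,1)$ in the second. The centralizer in $S_m$ of such a permutation has order at most $12e^2\le3d^2$. Thus $|\C|/|\G_0|\ge1/(3d^2)$.

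By the Riemann--Hurwitz formula, $\varphi$ has at most $2m-2$ branch points, and the Galois closure has genus at most $m\cdot m!$. Since $\sqrt q\ge(10d)^{10d}$, Theorem~\ref{thm:cheb} gives at least
$$\frac{q-2m\cdot m!\sqrt q}{3d^2}-2m\ge\mu q$$
values $T\in\F_q$ for which $F_1+T\Pi$ factors according to the chosen cycle type. Each such polynomial has the form $ff'h$ required by the lemma.

Letting $u_1,u_2$ vary, we obtain at least $\mu q^3$ distinct polynomials $ff'h$. They have distinct factors $h$. Indeed, $h$ determines the values of $ff'$ on $X$, and a monic polynomial of degree $2e$ is determined by $2e$ values.
\end{proof}

The cubics which work for a cell depend on the carries produced by the cells before it in the list. We record this dependence as follows.

\begin{defn}
A \emph{process} has state set $\{0,1\}^d$, starts in the zero state, and reads $R$ monic cubics. At each step and in each state, at least $\mu q^3$ cubics are \emph{allowed}, and each allowed cubic determines the next state. A sequence of cubics \emph{survives} if each of them is allowed when it is read.
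\end{defn}

\begin{lem}\label{lem:process}
For each even $N\le L$ and each $w\in\Gamma_N$, there is a process such that every surviving $\bh$ satisfies $w\in Z_N(\bh)+Z_N(\one)$.
\end{lem}

\begin{proof}
The state $\kappa$ holds the pending carry of each column. At step $k$, apply Lemma~\ref{lem:cubic} to the columns $c=i\bmod d$ for $i\in K_k$, with $y_c=\gamma^{w_i-\kappa_c}$. Allow the cubics that it provides, and for each of them fix a suitable pair $f,f'$. Define digits by $\gamma^{z_i}=h(c)f(c)$ and $\gamma^{z'_i}=f'(c)$. Then $z_i+z'_i+\kappa_c$ equals $w_i$ or $w_i+Q$. Set the new value of $\kappa_c$ to $0$ or $1$ accordingly. Once the cells are exhausted, allow every cubic and keep the state fixed.

Each column is visited from its last position to its first. So a surviving sequence produces $z\in Z_N(\bh)$ and $z'\in Z_N(\one)$ with $z+z'=w$.
\end{proof}

In particular, a random sequence of monic cubics works for a given $w$ with probability at least $\mu^R=d^{-O(d)}$.

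\subsection{Derandomizing the Construction}\label{sec:derand}

We now find one list of shifts which works for every $w$. We use the recursive generator of \cite{INW}, choosing the expander at each level according to the survival probability at that level.

\begin{lem}\label{lem:hit}
There is a list $\Hs$ of $d^{O(d)}$ shifts which contains a surviving sequence for every process. Each member can be computed from its index in time $\poly(d)$.
\end{lem}

\begin{proof}
Let $\mu_u=2(\mu/2)^{2^u}$, so that $\mu_0=\mu$ and $\mu_{u+1}=\mu_u^2/2$. We construct sets of seeds $\Omega_u$, each of square cardinality, and maps $E_u$ from $\Omega_u$ to sequences of $2^u$ cubics. They will have the following property: starting from any state, and for any $2^u$ consecutive steps of any process, at least a $\mu_u$ fraction of the seeds survive those steps.

Let $\Omega_0$ be the set of monic cubics, whose size $q^3$ is a square, and let $E_0$ be the identity. Given $\Omega_u$, place on it the Margulis--Gabber--Galil graph. This explicit $8$-regular graph exists on any square number of vertices, and its nontrivial eigenvalues have absolute value at most $5\sqrt2$ \cite[Theorem 8.2]{HLW}. Take the least even power of the graph whose normalized nontrivial eigenvalues are bounded by $\lambda=2^{-d-1}\mu_u^2$ according to this estimate. The exponent is $O(d+2^u\log d)$. Let $\Omega_{u+1}$ be the set of directed edges of the power, counted with multiplicity. Its size is again a square. Map an edge from $\omega$ to $\omega'$ to the concatenation of $E_u(\omega)$ and $E_u(\omega')$.

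Fix a starting state and $2^{u+1}$ consecutive steps. Let $x_\kappa$ be the fraction of $\Omega_u$ which survives the first half and ends in state $\kappa$. Let $y_\kappa$ be the fraction which survives the second half when started from $\kappa$. By induction, $\sum_\kappa x_\kappa\ge\mu_u$ and $y_\kappa\ge\mu_u$. By the expander mixing lemma, the fraction of surviving edges is at least
$$\sum_\kappa(x_\kappa y_\kappa-\lambda)\ge\mu_u^2-2^d\lambda=\mu_{u+1}.$$

Let $\Hs$ be the list of values of $E_u$ for $2^u=R$. A seed has $O(\log q+d\log R+R\log d)=O(d\log d)$ bits, and the recursion is evaluated in time $\poly(d)$.
\end{proof}

For even $N\le L$, define
$$Z_N=\bigcup_{\bh\in\Hs\cup\{\one\}}Z_N(\bh).$$
Lemmas~\ref{lem:process} and~\ref{lem:hit} give
\begin{equation}\label{eq:cover}
Z_N+Z_N=\Gamma_N.
\end{equation}

\subsection{Passing to the Integers}\label{sec:int}

We want a vector $\alpha$ such that, for every $N\le L$ simultaneously, the multiples $a\alpha$ with $a$ up to about $Q^N$ behave like the grid $\Gamma_N$.

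Let $\mathbf e_0,\dots,\mathbf e_{d-1}$ be the unit vectors of $\Z^d$. Define $x_l=(G_l,P_l)\in\Z\times\Z^d$ by $x_{c-d}=(0,-\mathbf e_c)$ for $0\le c<d$, by $x_0=(1,0)$, and by
$$x_{l+1}=Qx_l-x_{l-d}\qquad(l\ge0).$$
By induction, any $d+1$ consecutive vectors $x_l$ form a basis of $\Z^{d+1}$, and $(Q-1)G_l\le G_{l+1}\le QG_l$ for $l\ge0$. Put
$$M=G_L,\qquad\alpha=P_L/G_L,\qquad\eps_l=G_l\alpha-P_l\in\R^d.$$
Both $M$ and $\alpha$ are computable in time $\poly(d)$, and $\log M=\Theta(d^3\log d)$.

\begin{lem}\label{lem:diag}
Let $-d\le i<L$ and $-d\le l\le L$, with $l>i-d$. Then $|\psi_i(\eps_l)-\delta_{il}|\le2d/Q$, where $\delta_{il}$ is $1$ if $i=l$ and $0$ otherwise.
\end{lem}

\begin{proof}
We have $\eps_{c-d}=\mathbf e_c$, $\eps_L=0$, and $\eps_l=(\eps_{l+1}+\eps_{l-d})/Q$ for $0\le l<L$. Consider walks which start at $l$, take steps $+1$ or $-d$, and stop as soon as they are outside $[0,L)$. Iterate the recurrence, noting that the remainder after $k$ rounds is at most $(2/Q)^k\max_l\norm{\eps_l}_\infty$. This shows that $\eps_l[c]$ is the sum of $Q^{-\text{length}}$ over the walks which stop at $c-d$.

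Write $i=td+c$, so that $-1\le t<d$. Suppose such a walk has $u$ steps up and $t+1+s$ steps down. Then $sd=l-i+u>-d$, so $s\ge0$. The walk contributes $Q^{-k}$ to $\psi_i(\eps_l)$, where $k=u+s$. Its length is $t+1+k\le d+k$, and $k$ determines $u$ and $s$.

For $k=0$ there is exactly one walk if $l=i$, and none otherwise. For $k=1$ at most one step goes up, so there are at most $d+1$ walks. The walks with $k\ge2$ contribute at most $\sum_{k\ge2}2^{d+k}Q^{-k}\le1/Q$ in total. The error is therefore at most $(d+2)/Q$.
\end{proof}

\begin{lem}\label{lem:lattice}
Let $0\le N\le L$. In this statement, $a\alpha$ is regarded as a point of $\T^d$.
\begin{itemize}
\item[(a)] For each $z\in\T^d$ there is an integer $0\le a\le2G_N$ with $\norm{a\alpha-z}_N\le1$.
\item[(b)] At most $17^{d+1}$ integers $a$ satisfy $|a|\le G_N$ and $\norm{a\alpha}_N\le4$.
\item[(c)] Let $N=td+j$ with $0<j<d$. If an integer $a$ satisfies $|a|\le G_N$ and $\norm{a\alpha}_{td}\le6$, then $\psi_i(a\alpha)$ is within $d^5$ of $0$ modulo $Q$ for all $N\le i<(t+1)d$.
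\end{itemize}
\end{lem}

\begin{proof}
Write a real vector as $(a,P)=\sum_{l=N-d}^Ny_lx_l$, and let $v=a\alpha-P=\sum_ly_l\eps_l$. Put $\eta=2d(d+1)/Q\le1/2$. By Lemma~\ref{lem:diag} and the growth of $G_l$,
\begin{equation}\label{eq:coord}
|a/G_N-y_N|\le\eta\norm y_\infty,\qquad|\psi_i(v)-y_i|\le\eta\norm y_\infty\quad(N-d\le i<N).
\end{equation}
Consequently
\begin{equation}\label{eq:equiv}
\tfrac12\norm y_\infty\le\max\big(|a|/G_N,\norm v_N\big)\le\tfrac32\norm y_\infty.
\end{equation}

For (a), lift $z$ to $\R^d$ and round the coordinates $y_l$ of $(G_N,G_N\alpha-z)$ to the nearest integers. By \eqref{eq:equiv}, the resulting integer vector $(a,P)$ has $|a-G_N|\le\frac34G_N$ and $\norm{a\alpha-P-z}_N\le\frac34$.

For (b), each such $a$ extends to an integer vector $(a,P)$ whose coordinates are integers with $\norm y_\infty\le8$.

For (c), we may assume $a\ge0$. Let $v$ be a lift of $a\alpha$ with $\norm v_{td}\le6$. Greedily write
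$$a=a_0+\sum_{l=td}^{N-1}b_lG_l,\qquad0\le b_l\le Q,\quad0\le a_0<G_{td},$$
with integers $b_l$. Put $v_1=\sum_lb_l\eps_l$ and $v_0=v-v_1$. Lemma~\ref{lem:diag} gives $|\psi_i(v_1)|\le2d^2$, both for $td-d\le i<td$ and for $N\le i<(t+1)d$. Thus $v_0=a_0\alpha-P$ for an integer vector $P$, and $\norm{v_0}_{td}\le3d^2$.

Now apply \eqref{eq:coord} and \eqref{eq:equiv} to $(a_0,P)$, with $td$ in place of $N$. Its coordinates are integers with $\norm y_\infty\le6d^2$. For $N\le i<(t+1)d$, the value $\psi_i(v_0)=Q\psi_{i-d}(v_0)$ is therefore within $6d^2\eta Q=12d^3(d+1)$ of the multiple $Qy_{i-d}$ of $Q$. Adding $\psi_i(v_1)$ keeps the distance below $d^5$.
\end{proof}

We can now define the finite basis. For even $N\in[0,L]$ let
$$B_N=\left\{a\in[0,M):\ a\le2Q^2G_N\text{ and }\norm{a\alpha-z}_N\le2\text{ for some }z\in Z_N\right\},$$
and let $B$ be the union of the sets $B_N$.

\begin{lem}\label{lem:cover}
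Every $n\in[0,M)$ lies in $B+B$.
\end{lem}

\begin{proof}
We have $Z_0=\Gamma_0=\{0\}$, and $\norm v_0\le1/2$ for all $v\in\T^d$. So $0,1\in B_0$, which covers $n<2$. For $n\ge2$, let $N\le L$ be the largest even index with $2G_N\le n$. Since $n<G_L$, we have $N<L$, and so $n<2G_{N+2}\le2Q^2G_N$.

By (F1) there is $w\in\Gamma_N$ with $\norm{n\alpha-w}_N\le1/2$. By \eqref{eq:cover}, $w=z+z'$ with $z,z'\in Z_N$. Lemma~\ref{lem:lattice}(a) gives $0\le a\le2G_N\le n$ with $\norm{a\alpha-z}_N\le1$. Then $\norm{(n-a)\alpha-z'}_N\le3/2$. Hence $a$ and $n-a$ both lie in $B_N$.
\end{proof}

\subsection{Bounding the Number of Representations}\label{sec:count}

When both summands have the same cell, unique factorization leaves at most two possibilities there. The one place where their cells can conflict is the incomplete last row of the shorter summand. It is split into pairs, whereas the other summand may fill that row with a single polynomial. The next lemma handles this case.

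\begin{lem}\label{lem:bezout}
Let $j<d$ be even, and let $y_0,\dots,y_{d-1}\in\F_q^*$. There are at most $2^{d/2}$ tuples $(f,g_0,\dots,g_{j/2-1})$, with $f$ monic of degree $d/2$ and each $g_u$ monic and linear, such that
$$f(c)\,g_{\lfloor c/2\rfloor}(c)=y_c\quad(0\le c<j),\qquad f(c)=y_c\quad(j\le c<d).$$
\end{lem}

\begin{proof}
The polynomial $f$ determines each $g_u$, so it suffices to count the possible $f$. Put $e=d/2$. Since $g_u(2u+1)-g_u(2u)=1$, we have
\begin{align*}
f(2u)f(2u+1)&=y_{2u+1}f(2u)-y_{2u}f(2u+1)&&(0\le u<j/2),\\
f(2u)&=y_{2u}&&(j/2\le u<e).
\end{align*}
Write $f=x^e+\tilde f$. These are $e$ equations of degree at most two in the $e$ coefficients of $\tilde f$. Their homogeneous parts of top degree are $\tilde f(2u)\tilde f(2u+1)$ and $\tilde f(2u)$, respectively.

A common zero of the top parts over $\overline{\F}_q$ is a polynomial of degree less than $e$ with a root in each of $e$ disjoint pairs. It must therefore be zero. So the homogenized system has no solution on the hyperplane at infinity. A projective variety of positive dimension meets every hyperplane, so the solution set is finite. By B\'ezout's theorem it has at most $2^e$ points.
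\end{proof}

\begin{lem}\label{lem:count}
For every $n$, we have $r_B(n)\le d^{O(d)}$.
\end{lem}

\begin{proof}
Up to a factor of two, it suffices to count the representations $n=a+b$ with $a\in B_N$, $b\in B_{N'}$ and $N\le N'$. To each of them attach one choice of $N$ and $N'$, of shifts $\bh,\bh'\in\Hs\cup\{\one\}$, and of points $z\in Z_N(\bh)$ and $z'\in Z_{N'}(\bh')$ with
$$\norm{a\alpha-z}_N\le2,\qquad\norm{b\alpha-z'}_{N'}\le2.$$
We reveal this data in stages, showing that each stage has $d^{O(d)}$ outcomes.

\medskip\noindent\emph{The parameters.}
Fix $N$, $N'$, $\bh$, $\bh'$ and $\lfloor a/G_N\rfloor\le2Q^2$. There are $d^{O(d)}$ choices. From now on, any two candidates for $a$ differ by at most $G_N$, and all values of the shifts are known. Write $N=td+j$ with $0\le j<d$.

\medskip\noindent\emph{The full rows.}
Let $\bar z,\bar z'\in\Gamma_{td}$ consist of the first $td$ digits of $z$ and $z'$. By (F3), $\norm{n\alpha-\bar z-\bar z'}_{td}\le6$. So by (F1) there are at most $13^d$ choices for $\bar z+\bar z'$. Fix one.

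Go through the rows $t-1,t-2,\dots,0$ in this order. Each is a cell of both $N$ and $N'$. When we reach a row, the carries entering it in the addition $\bar z+\bar z'$ are determined by the rows already revealed. So we know $z_i+z'_i$ modulo $Q$ throughout the row. This gives $d$ values of the product of the two irreducible polynomials of that row. The product is monic of degree $d$, so it is determined. By unique factorization there are at most two choices for the ordered pair of factors, and they determine the digits. Altogether there are at most $2^t\le2^d$ choices for $(\bar z,\bar z')$. Fix one.

\medskip\noindent\emph{The incomplete row.}
This stage is needed only if $j>0$. For $td\le i<N$, fact (F2) shows that $z_i+z'_i$ is within $6$ of $\psi_i(n\alpha)$ modulo $Q$. Fix these sums modulo $Q$, in at most $13^d$ ways.

Suppose first that $N'<(t+1)d$. Then each pair cell of $N$ is also a cell of $N'$. As above, unique factorization leaves at most two choices for each of them.

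Suppose instead that $N'\ge(t+1)d$. Then row $t$ is a single cell of $N'$. Choose one reference representation $n=a^*+b^*$ consistent with everything fixed so far. By (F3), both $a\alpha$ and $a^*\alpha$ are within $3$ of $\bar z$ in $\norm\cdot_{td}$. Thus $b-b^*=a^*-a$ satisfies the hypotheses of Lemma~\ref{lem:lattice}(c). Together with (F2), this shows that $z'_i$ is within $d^5+3$ of $\psi_i(b^*\alpha)$ modulo $Q$ for all $N\le i<(t+1)d$. Fix these digits, in at most $(2d^5+7)^d$ ways.

Let $f$ be the polynomial of $z'$ in row $t$, and let $g_u$ be the linear polynomials of $z$ in that row. After dividing by the values of the shifts, we know the nonzero elements $f(c)g_{\lfloor c/2\rfloor}(c)$ for $c<j$ and $f(c)$ for $c\ge j$. Lemma~\ref{lem:bezout} leaves at most $2^{d/2}$ choices.

\medskip\noindent\emph{The integer.}
All digits of $z$ are now known. The difference of any two remaining candidates for $a$ satisfies the hypotheses of Lemma~\ref{lem:lattice}(b). So there are at most $17^{d+1}$ candidates, and $a$ determines $b$.
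\end{proof}

\subsection{Certifying Membership}\label{sec:verify}

It remains to specify $\gamma$. Shoup's algorithm \cite{Sho90} finds an irreducible polynomial of degree $10d$ over $\F_p$ in time $\poly(p,d)=\poly(d)$. Use it to represent $\F_q$ as $\F_p(\vartheta)$. The Weil bound, in the form given by Katz \cite{Katz}, states that every nontrivial multiplicative character $\chi$ of $\F_q$ satisfies
$$\Big|\sum_{c\in\F_p}\chi(\vartheta+c)\Big|\le(10d-1)\sqrt p.$$
The right side is less than $p$. So for each prime $\pi$ dividing $Q$, some $\vartheta+c$ is not a $\pi$-th power. Let $c_\pi$ be the least $c\in[0,p)$ with $(\vartheta+c)^{Q/\pi}\ne1$. If $Q=\prod_\pi\pi^{k_\pi}$, define
$$\gamma=\prod_\pi(\vartheta+c_\pi)^{Q/\pi^{k_\pi}}.$$
The factor indexed by $\pi$ has order $\pi^{k_\pi}$, so $\gamma$ is a generator. It depends only on $d$, and it can be computed in time $\poly(d)$ from the factorization of $Q$.

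A certificate for $a\in B$ consists of the following items:
\begin{itemize}
\item the prime factorization of $Q$;
\item an even number $N\le L$;
\item the index of a shift $\bh\in\Hs\cup\{\one\}$;
\item the choice of $z$ among the points of $\Gamma_N$ within distance $2$ of $a\alpha$, given as one of at most five options in each coordinate.
\end{itemize}
Its total length is $O(d\log d)$ bits. The verifier performs three steps.
\begin{enumerate}
\item Check the factorization, using the primality test of \cite{AKS}, and compute $\gamma$.
\item Check that $0\le a<M$ and $a\le2Q^2G_N$. Compute $\bh$ and the digits of $z$.
\item For each cell $K_k$, check that $h_k(i\bmod d)\ne0$ for all $i\in K_k$. Interpolate the polynomial of degree less than $|K_k|$ which takes the value $\gamma^{z_i}/h_k(i\bmod d)$ at $i\bmod d$. Check that it is monic, has degree $|K_k|/2$, and is irreducible.
\end{enumerate}
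Irreducibility over $\F_q$ can be tested deterministically in polynomial time by Rabin's test \cite{Rab80}. So the verifier runs in time $\poly(d)$; it computes powers of $\gamma$, but never a discrete logarithm. By the definition of $B$, it accepts some certificate exactly when $a\in B$.

Together with Lemmas~\ref{lem:cover} and~\ref{lem:count}, this proves Theorem~\ref{res:finite}, which we restate in the form used in Section~\ref{sec:main}.

\begin{thm}\label{thm:finite}
For all sufficiently large $d$ with $d+3$ prime, there is an $(M,d^{O(d)})$-basis with $O(d\log d)$-bit certificates, where $M$ is computable in time $\poly(d)$ and $\log M=\Theta(d^3\log d)$.
\end{thm}

\section{Conclusion and Open Problems}

We have constructed an explicit additive basis with $\exp((\log n)^{1/3+o(1)})$ representations. The construction needs no unproved assumption, and it is thinner than the one previously known under such an assumption.

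Reaching $\exp((\log n)^\eps)$ for every $\eps>0$ remains open, as does an explicit basis matching the logarithmic bound of Erd\H{o}s. Our argument loses at least one bit for each row, for each column, and for each bit of a single digit. An exponent below $1/3$ would require avoiding one of these three losses. Also, our algorithm only tests membership. The proof that $n$ has a representation uses discrete logarithms and the factorization of $Q$, and we do not know how to find a representation in polynomial time. Finally, it would be interesting to obtain comparable explicit bounds for the bases of higher order of Erd\H{o}s and Tetali.

\end{document}
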